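\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\nor}{\trianglelefteq}

\begin{document}

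\title{Hall $\pi$-subgroups and principal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group with a nontrivial solvable Hall $\pi$-subgroup
has, for some $p\in\pi$, a nontrivial irreducible character of $\pi'$-degree
that lies in the principal $p$-block and takes values in the $p$th cyclotomic
field. For sets of odd primes this answers a question of Giannelli,
Mart\'inez and Vallejo. We also determine when a simple group with a Hall
$\pi$-subgroup of odd order has a nontrivial character of $\pi'$-degree in
the principal blocks for all primes of $\pi$ at once.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of G.~Navarro and P.\,H.~Tiep \cite{NT06,NT08}, every finite
group of order divisible by a prime $p$ has a nontrivial irreducible
character of $p'$-degree with values in $\QQ(\zeta_p)$, where
$\zeta_k:=e^{2\pi i/k}$. E.~Giannelli, J.\,M.~Mart\'inez and C.~Vallejo have
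recently placed such a character in the principal $p$-block $B_p(G)$.

\begin{theorem}[\cite{GMV}, Corollary~B]\label{thm:GMV}
If the prime $p$ divides $|G|$, then $B_p(G)$ contains a nontrivial
irreducible character of $p'$-degree with values in $\QQ(\zeta_p)$.
\end{theorem}

For odd $p$ they show that the degree can also be taken odd
\cite[Theorem~A]{GMV}, which refines the main result of \cite{GHSV}. There is
no such statement for two odd primes, even if blocks are ignored
\cite[Proposition~4.1]{GHSV}. However, Giannelli and N.\,N.~Hung \cite{GH}
proved that if $\pi$ is any set of odd primes and $G$ has a nontrivial Hall
$\pi$-subgroup, then some nontrivial irreducible character of $\pi'$-degree
has values in $\QQ(\zeta_p)$ for a prime $p\in\pi$. The introduction of
\cite{GMV} raises the possibility that this character can be chosen in
$B_p(G)$, and leaves the question open.

We give a positive answer. The prime $2$ may be included as long as the Hall
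subgroup is solvable, a condition that is automatic for sets of odd primes by
the Feit--Thompson theorem.

\begin{theorema}\label{thm:A}
Let $\pi$ be a set of primes and let $G$ be a finite group with a nontrivial
solvable Hall $\pi$-subgroup. Then, for some $p\in\pi$, the block $B_p(G)$
contains a nontrivial irreducible character of $\pi'$-degree with values in
$\QQ(\zeta_p)$.
\end{theorema}

Solvability cannot simply be omitted, as the pair
$(\mathsf{A}_7,\{2,3,5\})$ of \cite{GH} shows. For odd primes one can also
prescribe the block.

\begin{theorema}\label{thm:B}
Let $\pi$ be a set of odd primes, let $G$ be a finite group with a Hall
$\pi$-subgroup, and let $p\in\pi$ divide $|G|$. Then $B_p(G)$ contains a
nontrivial irreducible character of $\pi'$-degree with values in
$\QQ(\zeta_r)$ for some $r\in\pi$.
\end{theorema}

In particular, the conclusion of \cite[Conjecture~3.1]{GMV} holds for any
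number of odd primes when a Hall subgroup exists.

In a simple group it is natural to look for one character that lies in all
the principal blocks. For two primes this problem was introduced by Navarro,
N.~Rizo and A.\,A.~Schaeffer Fry \cite{NRS}; see \cite[\S3]{GMV} for later
work. We solve it for sets of odd primes of any size that admit a Hall
subgroup. Here $\pi(S)$ is the set of prime divisors of $|S|$.

\begin{theorema}\label{thm:C}
Let $S$ be a non-abelian simple group with a Hall $\pi$-subgroup, where
$\emptyset\ne\pi\subseteq\pi(S)\setminus\{2\}$. Then $1_S$ is the only
irreducible character of $\pi'$-degree that lies in $B_p(S)$ for all
$p\in\pi$ if and only if
\begin{enumerate}[\rm(i)]
\item $S$ is of Lie type in a characteristic $\ell\in\pi$ and $|\pi|\ge3$, or
\item $(S,\pi)$ is $(J_1,\{3,5\})$ or $(J_4,\{5,7\})$.
\end{enumerate}
\end{theorema}

Theorems~\ref{thm:A} and~\ref{thm:B} reduce to simple groups by the method of
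\cite{GMV}, so most of the paper concerns those groups and depends on their
classification. When the defining characteristic belongs to $\pi$, we use
semisimple characters attached to a maximally split torus, as in \cite{GH}.
The main difficulty is the opposite case. There the Steinberg character has
the right degree and field of values, but it often lies outside the principal
block. We replace it by a constituent of a Lusztig-induced character, which
we locate by a congruence. The sporadic groups are treated by a parity
argument and a few entries of the Atlas \cite{Atl}.

\section{Non-Abelian Simple Groups}

We write $\QQ(\chi)$ for the field of values of a character $\chi$, and
$\Irr_{\pi'}(B)$ for the set of irreducible characters of $\pi'$-degree in a
block $B$. Three standard facts will be used without comment \cite{Nav}.
The set $\Irr(B_p(G))$ is stable under Galois conjugation. It contains
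$\Irr(B_p(G/N))$ for every $N\nor G$. If $N$ is central, then
$\Irr(B_p(G/N))=\Irr(B_p(G))\cap\Irr(G/N)$.

The goal of this section is the next result.

\begin{theorem}\label{thm:simple}
Let $S$ be a non-abelian simple group with a solvable Hall $\pi$-subgroup,
where $\emptyset\neq\pi\subseteq\pi(S)$.
\begin{enumerate}[\rm(a)]
\item For some $p\in\pi$ there is $1_S\ne\chi\in\Irr_{\pi'}(B_p(S))$ with
$\QQ(\chi)\subseteq\QQ(\zeta_p)$.
\item If $2\notin\pi$, then for every $p\in\pi$ there is
$1_S\ne\chi\in\Irr_{\pi'}(B_p(S))$ with $\QQ(\chi)\subseteq\QQ(\zeta_r)$ for
some $r\in\pi$.
\item If $2\notin\pi$ and $(S,\pi)$ is not as in {\rm(i)} or {\rm(ii)} of
Theorem~\ref{thm:C}, then a single character in {\rm(b)} serves for all
$p\in\pi$.
\end{enumerate}
\end{theorem}

Whenever the conclusion of (c) holds, so do those of (a) and (b). We start
with the alternating and sporadic groups.

\begin{lemma}\label{lem:parity}
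Let $x,y$ be elements of distinct prime orders $p,r$ in a finite group $G$,
and let $K\subseteq\QQ(\zeta_{|G|})$ be a field containing all character
values at $x$ and $y$. Assume that $[K\QQ(\chi):K]$ is $1$ or even for every
$\chi\in\Irr(G)$ with $\chi(x)\chi(y)\ne0$. Then there is
$1_G\neq\chi\in\Irr(B_p(G))$ with $\chi(x)\chi(y)\ne0$ and
$\QQ(\chi)\subseteq K$. If $G$ has no element of order $pr$, then $\chi$ can
be chosen in $B_r(G)$ as well.
\end{lemma}

\begin{proof}
Set $\mathcal{B}:=\Irr(B_p(G))$. The class function
$f:=\sum_{\chi\in\mathcal{B}}\chi(x^{-1})\chi$ vanishes on $p$-regular
elements by \cite[Corollary~3.7]{Nav}. Hence
\begin{equation}\label{eq:orth}
\sum_{\chi\in\mathcal{B}}\chi(x^{-1})\chi(y)=0.
\end{equation}
If $G$ has no element of order $pr$, then $f$ vanishes on the $r$-section of
$y$, and so does its $B_r(G)$-part \cite[Theorem~5.10]{Nav}. In that case we
replace $\mathcal{B}$ by $\mathcal{B}\cap\Irr(B_r(G))$, and \eqref{eq:orth}
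remains true.

The group $\Gal(\QQ(\zeta_{|G|})/K)$ permutes $\mathcal{B}$, and the summand
in \eqref{eq:orth} is constant on each orbit. An orbit on which it is nonzero
has length $1$ or even length. Now $1_G$ contributes $1$, and $1/2$ is not an
algebraic integer. So a second fixed character has a nonzero summand.
\end{proof}

\begin{proposition}\label{prop:sporadic}
Theorem~\ref{thm:simple} holds if $2\notin\pi$, $|\pi|\ge2$, and $S$ is
alternating, sporadic or the Tits group.
\end{proposition}

\begin{proof}
Alternating groups have no such Hall subgroups (see
\cite[Theorem~A4]{Hall} and \cite[Lemma~2.2]{GH}). Neither does the Tits
group, by its list of maximal subgroups \cite{Atl}. For sporadic groups the
possibilities were found by Gross \cite[\S6]{G86}:
\[
\begin{array}{l|l}
\pi & S\\ \hline
\{3,5\} & J_1,\ O'N\\
\{3,7\},\ \{3,19\} & J_1\\
\{5,7\},\ \{7,43\} & J_4\\
\{5,11\} & M_{11},\ M_{12},\ M_{22},\ M_{23},\ M_{24},\ J_1,\ J_4,\ O'N\\
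\{5,31\} & J_4,\ O'N\\
\{7,29\} & J_4,\ Ru\\
\{11,23\} & M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23},\ Fi_{24}',\ B\\
\{11,67\} & Ly\\
\{23,47\} & B,\ M\\
\{29,59\} & M.
\end{array}
\]
By \cite{Atl}, the irreducible characters of these groups have fields of
$2$-power degree over $\QQ$, with the following exceptions:
\begin{itemize}
\item in $J_1$, those of degree $120$;
\item in $J_4$, those of degrees $1445942610$, $1981808640$ and $2001151845$,
all multiples of $35$;
\item in $O'N$, those of degree $207360$;
\item in $Ru$, those of degree $43848=7\cdot6264$, and those of degree
$27000$, which have values in $\QQ(\zeta_7)$;
\item in $Ly$, those of degree $43110144=2^8\cdot3^7\cdot7\cdot11$, and three
characters with values in $\QQ(\zeta_{67})$.
\end{itemize}
Write $\pi=\{p,r\}$ and take $x,y\in S$ of orders $p,r$. A character of
defect zero for $p$ or $r$ vanishes at $x$ or $y$. Therefore the hypothesis
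of Lemma~\ref{lem:parity} on field degrees holds in each application below.

Suppose first that $(S,\pi)$ is none of
\[
(J_1,\{3,5\}),\quad (J_4,\{5,7\}),\quad (J_4,\{5,11\}),\quad (O'N,\{3,5\}).
\]
Then $p$ and $r$ divide $|S|$ exactly once, and $S$ has no element of order
$pr$. Lemma~\ref{lem:parity} with $K=\QQ(\zeta_{pr})$ gives a nontrivial
$\chi$ of $\pi'$-degree in $B_p(S)$ and $B_r(S)$, with
$\QQ(\chi)\subseteq K$. If $\chi$ is $p$-rational, then
$\QQ(\chi)\subseteq\QQ(\zeta_r)$. Otherwise $\chi$ is an exceptional character
of $B_p(S)$, and it is determined within this block by the value $\chi(x)$
\cite[Chapter~11]{Nav}. Then every Galois automorphism fixing $\zeta_p$ fixes
$\chi$, so $\QQ(\chi)\subseteq\QQ(\zeta_p)$. This proves (c).

The elements of order $3$ in $J_1$ and those of order $5$ in $J_4$ are
rational. So for $(J_1,\{3,5\})$ we may take $K=\QQ(\zeta_5)$, and for
$(J_4,\{5,7\})$ we may take $K=\QQ(\zeta_7)$. Applying
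Lemma~\ref{lem:parity} to each of the two blocks gives (a) and (b).

For $(J_4,\{5,11\})$, take $x$ of order $5$, take $y$ in the rational class
$11B$, and let $K=\QQ$. There is no element of order $55$, so we obtain a
nontrivial rational $\chi$ in both blocks with $\chi(x)\chi(y)\ne0$. The
column $11B$ of the character table contains no nonzero multiple of $11$.
Since $\chi(1)\equiv\chi(y)\pmod{11}$, the degree of $\chi$ is prime to $55$.

Finally let $S=O'N$ and $\pi=\{3,5\}$. The block $B_5(S)$ has five
characters. They take values $\pm1$ at an element $x$ of order $5$, and
$\sum\chi(1)\chi(x)=0$ over the block. The degrees of $S$ congruent to $-1$
modulo $5$ are $10944$, $85064$ and $143374$. Each occurs once, and $10944$ is
the least nontrivial degree. Hence $B_5(S)$ contains a character of degree
$85064$ or $143374$. This character is rational and has $\pi'$-degree. It lies
in $B_3(S)$, because the Sylow $3$-subgroups of $S$ are self-centralizing and
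so $B_3(S)$ is the only $3$-block of maximal defect.
\end{proof}

\smallskip

We now consider the groups of Lie type other than the Tits group. Thus
$S=G/\bZ(G)$, where $G=\bG^F$ for a simple, simply connected algebraic group
$\bG$ in characteristic $\ell$ and a Steinberg endomorphism $F$. We denote by
$q$ the order of the field of definition. Unipotent characters are trivial on
$\bZ(G)$ and will be regarded as characters of $S$.

The case $\ell\notin\pi$ rests on the following congruence.

\begin{lemma}\label{lem:perfect}
Let $\bL$ be an $F$-stable Levi subgroup of $\bG$, let $L:=\bL^F$, and let
$r\ne\ell$ be a prime dividing $|G:L|$. Then $R_{\bL}^{\bG}(1_L)$ has a
nontrivial irreducible constituent of $r'$-degree in $B_r(G)$.
\end{lemma}

\begin{proof}
Put $\psi:=R_{\bL}^{\bG}(1_L)$, and let $\OC$ be the valuation ring of a
splitting $r$-modular system. We have
$\psi(g)=|L|^{-1}\sum_{l\in L}\mu(g,l)$, where $\mu$ is the Lefschetz
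character of $G\times L$ on a Deligne--Lusztig variety. This character is
perfect in the sense of Brou\'e \cite[\S\S1--2]{Br}. In particular
$\mu(g,l)/|\bC_G(g)|\in\OC$, and so
\[
|g^G|\,\psi(g)=|G:L|\sum_{l\in L}\frac{\mu(g,l)}{|\bC_G(g)|}\in r\OC
\qquad\text{for all } g\in G.
\]
The idempotent of $B_r(G)$ is an $\OC$-linear combination of class sums.
Evaluating $\psi$ on it, we get
\[
\sum_{\chi\in\Irr(B_r(G))}[\psi,\chi]\,\chi(1)\equiv0\pmod r.
\]
As $[\psi,1_G]=1$, some other term of this sum is prime to $r$.
\end{proof}

Until the end of Proposition~\ref{prop:cross}, we assume in our notation that
$G$ is classical or of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$. We view $|G|$ as
a polynomial in $q$. For an odd prime $p\ne\ell$, let $d_p$ be the order of
$q$ modulo $p$. If $p$ divides $|G|$, then it divides one of the factors
$q^i\pm1$ of $|G|$, and hence the cyclotomic polynomial $\Phi_{d_p}$ divides
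$|G|$.

When $\Phi_d$ divides $|G|$, let $\bL_d$ be the centralizer of a Sylow
$d$-torus, and put $L_d:=\bL_d^F$ and $W_d:=\bN_G(\bL_d)/L_d$. Let $\EC_d$ be
the set of irreducible constituents of $R_{\bL_d}^{\bG}(1)$. By
\cite[Theorem~3.2]{BMM}, the set $\EC_d$ is in bijection with $\Irr(W_d)$, and
the character attached to $\varphi$ has multiplicity $\pm\varphi(1)$. It
contains $1_G$ and at least one other character. Moreover,
\begin{equation}\label{eq:series}
\EC_{d_p}\subseteq\Irr(B_p(G))
\end{equation}
by \cite[Th\'eor\`eme~A]{En}. Suppose that $d_p$ is the only integer $e$ such
that $\Phi_e$ divides $|G|$ and $p$ divides $\Phi_e(q)$. Then a Sylow
$d_p$-torus contains a Sylow $p$-subgroup of $G$, which is therefore abelian.
By \cite{KM}, all characters of $B_p(G)$ have height zero, and so
\begin{equation}\label{eq:height}
\EC_{d_p}\subseteq\Irr_{p'}(B_p(G)).
\end{equation}

\begin{lemma}\label{lem:normalizer}
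Suppose that $S$ has a Hall $\pi$-subgroup, where $\pi\subseteq\pi(S)$,
$|\pi|\ge2$ and $2,\ell\notin\pi$. Let $r$ and $t$ be the smallest and largest
primes of $\pi$, and set $d:=d_t$. Then $|G:L_d|_r=|W_d|_r$, and no prime of
$\pi\setminus\{r\}$ divides $|G:L_d|$.
\end{lemma}

\begin{proof}
Put $\tau:=\pi\setminus\{r\}$. By the classification of Hall subgroups of odd
order \cite{G95,VR}, a Hall $\pi$-subgroup of $S$ has a normal abelian Hall
$\tau$-subgroup. No $p\in\tau$ divides $|\bZ(G)|$. Indeed, as $p\geq5$, we
would have $G=\SL_n^\epsilon(q)$ with $p$ dividing $n$ and $q-\epsilon$, and
the monomial matrices would yield a non-abelian $p$-subgroup of $S$. Hence the
preimage $H$ in $G$ of our Hall subgroup has a normal abelian Hall
$\tau$-subgroup $A$.

Let $P$ be the Sylow $t$-subgroup of $A$. Since $t\geq5$,
\cite[Theorem~5.14]{Ma} provides a Sylow $d$-torus $\bS$ with
$H\le\bN_G(P)\le\bN_G(\bS)$. Taking $\bL_d=\bC_{\bG}(\bS)$, we get the first
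claim.

The Sylow $t$-subgroup $P_0$ of $\bS^F$ is normal in $\bN_G(\bS)$. Thus
$P_0\le P$, and $A$ centralizes $P_0$. The group $W_d$ acts faithfully on the
cocharacter lattice $Y$ of $\bS$, which is a $\ZZ[\zeta_d]$-module, and $P_0$
maps onto $Y/\mathfrak{p}Y$ for a prime ideal $\mathfrak{p}$ above $t$.
Reduction modulo $\mathfrak{p}$ is injective on finite groups, because $t$ is
odd and does not divide $d$. So $W_d$ is faithful on $P_0$, and $A\le L_d$.
\end{proof}

\begin{lemma}\label{lem:classical}
Let $G$ be classical, and suppose that $\Phi_d$ and $\Phi_e$ divide $|G|$,
where $d\neq e$. Then $\Phi_e$ divides the polynomial $|G|/|L_d|$, unless $G$
has type ${}^2D_{2a}$ with $a$ odd and $\{d,e\}=\{a,2a\}$.
\end{lemma}

\begin{proof}
We compare the multiplicities $\alpha$ and $\beta$ of $\Phi_e$ in $|G|$ and in
$|L_d|$.

For linear and unitary groups we may work in $\GL_n^\epsilon(q)$, with the
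variable $x=\epsilon q$. Write $\Phi_d(q)=\pm\Phi_m(x)$,
$\Phi_e(q)=\pm\Phi_f(x)$, and $n=wm+s$ with $0\le s<m$. Then
$|L_d|=\pm(x^m-1)^w|\GL_s^\epsilon(q)|$ and
$\alpha=\lfloor n/f\rfloor\geq 1$. If $f\mid m$, then
$\alpha\ge2w+\lfloor s/f\rfloor>\beta$. Otherwise $\beta=\lfloor s/f\rfloor$,
and either $\beta=0$ or $f\le s<n-s$. In both cases $\alpha>\beta$.

Now let $G$ have type $B_n$, $C_n$, $D_n$ or ${}^2D_n$. For a positive integer
$k$, put $\bar k:=k$ if $k$ is odd and $\bar k:=k/2$ if $k$ is even. The
multiplicity of $\Phi_k$ in $|G|$ lies between $\lfloor(n-1)/\bar k\rfloor$
and $\lfloor n/\bar k\rfloor$. Let $m:=\bar d$, let $w\geq1$ be the
multiplicity of $\Phi_d$, and write $n=wm+s$, so that $0\leq s\le m$. Then
$|L_d|$ is the product of $(q^m+(-1)^d)^w$ and the order of a symplectic or
orthogonal group of rank $s$.

If $\Phi_e$ divides $q^m+(-1)^d$, then $m/\bar e$ is an odd integer greater
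than $1$, and
\[
\alpha\ge 3w+\lfloor s/\bar e\rfloor-1>w+\lfloor s/\bar e\rfloor\ge\beta.
\]
Otherwise $\beta\le\lfloor s/\bar e\rfloor$, and we may assume that
$\bar e\le s$. If $\bar e<wm$, then $n-1\ge s+\bar e$ and again
$\alpha>\beta$. The only case left is $\bar e=s=m$ and $w=1$. Here $m$ is odd,
$\{d,e\}=\{m,2m\}$ and $n=2m$. Since $\Phi_d$ occurs only once in $|G|$, the
type is ${}^2D_n$.
\end{proof}

\begin{proposition}\label{prop:cross}
Let $S$ be a simple group of any Lie type in characteristic $\ell$. Suppose
that $S$ has a Hall $\pi$-subgroup, where $\pi\subseteq\pi(S)$, $|\pi|\ge2$
and $2,\ell\notin\pi$. Then $S$ has a nontrivial rational irreducible
character of $\pi'$-degree that lies in $B_p(S)$ for all $p\in\pi$.
\end{proposition}

\begin{proof}
The Steinberg character $\St$ is rational of $\ell$-power degree. For the
types $G_2$, $F_4$, ${}^3D_4$, ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, it lies in
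$B_p(S)$ for every $p\in\pi(S)\setminus\{\ell\}$ by \cite{Hiss10}. For the
other types, let $r$ and $d$ be as in Lemma~\ref{lem:normalizer}, and put
$L:=L_d$. We refer to \cite[\S4.5]{GM} for the fields of values of unipotent
characters. In classical groups they are all rational.

\smallskip
\emph{Case 1: $G$ is classical, and is not of type ${}^2D_{2a}$ with $a$ odd
and $d\in\{a,2a\}$.}
Let $p\in\pi$ be prime to $|G:L|$. By Lemma~\ref{lem:classical}, $d$ is the
only integer $e$ such that $\Phi_e$ divides $|G|$ and $p$ divides $\Phi_e(q)$.
Hence $d_p=d$, and $\EC_d\subseteq\Irr_{p'}(B_p(G))$ by \eqref{eq:height}.
By Lemma~\ref{lem:normalizer}, this applies to all $p\in\pi\setminus\{r\}$. If
it also applies to $r$, then any nontrivial member of $\EC_d$ will do.
Otherwise $r$ divides $|G:L|$, and Lemma~\ref{lem:perfect} gives the required
member of $\EC_d$.

\smallskip
\emph{Case 2: $G$ has type ${}^2D_{2a}$ with $a$ odd, and $d\in\{a,2a\}$.}
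Here $|W_d|=2a$ and
\[
|G:L|_{\ell'}=(q^{2a}+1)\prod_{i=a+1}^{2a-1}(q^{2i}-1).
\]
Assume that $r$ divides $|G:L|$. Then $r\mid a$ by
Lemma~\ref{lem:normalizer}. At least $2a/r$ of the indices $i$ above are
multiples of $(r-1)/2$, so $|G:L|_r\ge r^{2a/r}>a$. This contradicts
Lemma~\ref{lem:normalizer}. Thus $|G:L|$ is a $\pi'$-number. By
Lemma~\ref{lem:classical}, every $p\in\pi$ has $d_p\in\{a,2a\}$ and satisfies
\eqref{eq:height}. It suffices to find a nontrivial character in
$\EC_a\cap\EC_{2a}$.

The series for $a$ and for $2a$ are described by the $a$-cores and the
$a$-cocores of symbols, respectively \cite[\S4.6]{GM}. The trivial character
has symbol $(0,2a\mid\emptyset)$, with $a$-core $(0,a\mid\emptyset)$ and
$a$-cocore $(a\mid0)$. Consider the symbol
\[
\Lambda:=(0,1,\dots,a,2a\mid 1,\dots,a)
\]
of rank $2a$ and defect $2$. Replacing the entry $a$ of the second row by $0$
removes an $a$-hook, and leaves $(0,a\mid\emptyset)$ up to shift. Deleting $a$
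from the first row and inserting $0$ in the second removes an $a$-cohook, and
leaves $(a\mid0)$ up to shift. So the character labelled by $\Lambda$ lies in
$\EC_a\cap\EC_{2a}$.

\smallskip
\emph{Case 3: $G$ has type $E_6$, ${}^2E_6$, $E_7$ or $E_8$.}
If $\bL_{d_p}$ is a torus for every $p\in\pi$, then $\St$ belongs to each
$\EC_{d_p}$, and we are done by \eqref{eq:series}. The integers $e$ for which
$\bL_e$ is not a torus are as follows \cite{BMM}:
\[
\begin{array}{c|c|l|c}
G & e & L_e & |W_e|\\ \hline
E_6 & 5 & \Phi_1\Phi_5.A_1(q) & 5\\
{}^2E_6 & 10 & \Phi_2\Phi_{10}.A_1(q) & 5\\
E_7 & 4 & \Phi_4^2.A_1(q)^3 & 96\\
E_7 & 5,\ 10 & \Phi_1\Phi_5.A_2(q),\quad \Phi_2\Phi_{10}.{}^2A_2(q) & 10\\
E_7 & 8 & \Phi_8.A_1(q)A_1(q^2) & 8\\
E_7 & 12 & \Phi_{12}.A_1(q^3) & 12\\
E_8 & 7,\ 14 & \Phi_1\Phi_7.A_1(q),\quad \Phi_2\Phi_{14}.A_1(q) & 14\\
E_8 & 9,\ 18 & \Phi_9.A_2(q),\quad \Phi_{18}.{}^2A_2(q) & 18.
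\end{array}
\]
Comparing with the order formulas, we find for each such $e$ that
\begin{enumerate}[(1)]
\item every cyclotomic factor of $|G|$ other than $\Phi_e$ divides
$|G|/|L_e|$;
\item $|G:L_e|_p>|W_e|_p$ for every odd prime $p\neq\ell$ dividing $|W_e|$.
\end{enumerate}
(For (2), count the factors $\Phi_{d_p}$, using that $d_p$ divides $p-1$.)

We may assume that $e:=d_p$ occurs in the table for some $p\in\pi$. We claim
that $d$ occurs there too. Suppose not. If $p$ does not divide $|G:L|$, then
$\bL_d$ contains a Sylow $e$-torus. So $\bL_e$ contains a Sylow $d$-torus,
against (1). Hence $p=r$ divides $|W_d|$, and therefore $r\le7$. As $e$
divides $r-1$, we must have $r=5$, $e=4$ and $G$ of type $E_7$. Since $5$
divides $|W_d|$ and $d$ is not in the table, $d\in\{1,2\}$. Then
$|L|=\Phi_d(q)^7$ is prime to $5$, so $|G:L|_5\ge25>|W_d|_5$. This contradicts
Lemma~\ref{lem:normalizer} and proves the claim.

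By (2) and Lemma~\ref{lem:normalizer}, the index $|G:L|$ is now a
$\pi'$-number. By (1) and \eqref{eq:height}, we have
$\EC_d\subseteq\Irr_{p'}(B_p(G))$ for all $p\in\pi$. It remains to find a
nontrivial rational character in $\EC_d$. In types $E_6$ and ${}^2E_6$, the
set $\EC_d$ has five members, while $G$ has only two irrational unipotent
characters. In types $E_7$ and $E_8$, the fields of values of unipotent
characters have degree $1$, $2$ or $4$. The virtual character
$R_{\bL_d}^{\bG}(1)$ is rational, contains $1_G$ once, and has even norm
$|W_d|$. Hence it has a second rational constituent.
\end{proof}

We pass to the case $\ell\in\pi$, with $S$ again of arbitrary Lie type. Let
$B$ be a Borel subgroup of $G$, and let $T\le B$ be a maximally split torus.

\begin{lemma}\label{lem:Borel}
Suppose that $S$ has a solvable Hall $\pi$-subgroup, where
$\ell\in\pi\subseteq\pi(S)$. If $2\notin\pi$ or $|\pi|\ge3$, then $|G:B|$ is a
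$\pi'$-number.
\end{lemma}

\begin{proof}
For $2\notin\pi$ this is \cite[Theorem~3.2]{G86}. Let $2\in\pi$ and
$p\in\pi\setminus\{\ell\}$. By Hall's theorem, $S$ has a solvable Hall
$\{\ell,p\}$-subgroup. According to \cite{Rev}, this subgroup either lies in a
Borel subgroup or is parabolic. If it properly contains a Borel subgroup, then
it involves a solvable group of Lie rank one, arising from $\SL_2(2)$,
$\SU_3(2)$ or $\SL_2(3)$. In that case $q\le3$ and $\{\ell,p\}=\{2,3\}$.

So it is enough to rule out $q\le3$. There is a prime $p\ge5$ in $\pi$. If
$q\leq 3$, then $p$ does not divide $|G:B|$ by the above, and so it divides
$|T|$. Now $|T|$ is a product of factors $q^i-1$ with $i\le3$, and $i=3$
occurs only in type ${}^3D_4$. Thus $G={}^3D_4(q)$ and $p=q^2+q+1$. But this
number divides $|G:B|$.
\end{proof}

The characters in the next proposition are those used in \cite{GH}. Their
block is identified as in \cite[\S2]{GMV}.

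\begin{proposition}\label{prop:defining}
Let $p\neq\ell$ be an odd prime that divides $|G|$ but not $|G:B|$. Then $S$
has a nontrivial irreducible character $\chi$ in $B_p(S)$ and in $B_\ell(S)$
such that $\chi(1)$ divides $|G:B|$ and $\QQ(\chi)\subseteq\QQ(\zeta_p)$.
\end{proposition}

\begin{proof}
Take a regular embedding $\bG\le\widetilde\bG$, put
$\widetilde G:=\widetilde\bG^F$, and let $\widetilde G^*$ be the dual group.
The derived group of $\widetilde\bG^*$ is simply connected. Let
$D\le\widetilde G^*$ be its group of fixed points.

We claim that $p$ divides neither $|\bZ(G)|$ nor $|\bZ(D)|$. Otherwise
$G=\SL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$, or $G=E_6^\epsilon(q)$
with $p=3$ dividing $q-\epsilon$. If $\epsilon=1$, then $|G:B|$ is congruent
modulo $p$ to the order of the Weyl group, which is a multiple of $p$. If
$\epsilon=-1$, then $q+1$ divides $|G:B|$. Both contradict the hypothesis.

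A maximally split torus of $D$ has order $|T|$, so it contains an element $s$
of order $p$. By the claim, $s$ is not central. Let $\chi_s$ be the unique
semisimple character in the Lusztig series $\EC(\widetilde G,s)$; see
\cite[\S2.6]{GM}. Its degree is
$|\widetilde G^*:\bC_{\widetilde G^*}(s)|_{\ell'}$. This divides $|G:B|$,
because $s$ centralizes a maximally split torus. Moreover,
$\QQ(\chi_s)\subseteq\QQ(\zeta_p)$ by \cite[Lemma~4.2]{GHSV}, and $\chi_s$
lies in $B_p(\widetilde G)$ by \cite[Corollary~3.4]{Hiss90}.

The characters of $\widetilde G/G$ correspond to the elements
$z\in\bZ(\widetilde G^*)$. If the character attached to $z$ fixes $\chi_s$
under multiplication, then $sz$ is conjugate to $s$. So $z\in\bZ(D)$ and
$z^p=1$, which gives $z=1$. Therefore $\chi:=(\chi_s)_G$ is irreducible. It is
nontrivial and lies in $B_p(G)$. As $\bZ(G)$ is a $p'$-group, $\chi$ is a
character of $S$ in $B_p(S)$. Finally, $B_\ell(S)$ contains every irreducible
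character except $\St$ \cite[Theorem~6.18]{CE}, so it contains $\chi$.
\end{proof}

We can now assemble the cases.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
If $|\pi|=1$, apply Theorem~\ref{thm:GMV}. Suppose that $2\notin\pi$ and
$|\pi|\ge2$. By Propositions~\ref{prop:sporadic} and~\ref{prop:cross}, we may
assume that $S$ is of Lie type in characteristic $\ell\in\pi$. By
Lemma~\ref{lem:Borel}, Proposition~\ref{prop:defining} applies to every
$p\in\pi\setminus\{\ell\}$ and gives a character of $\pi'$-degree. This proves
(a) and (b), and also (c) when $|\pi|=2$.

Suppose now that $2\in\pi$, so that only (a) is asserted. The case $|\pi|=2$
follows from \cite[Theorem~A]{GMV}, so let $|\pi|\ge3$. Then $S$ has a Hall
subgroup for two odd primes, and hence it is neither alternating nor the Tits
group. If $S$ is sporadic, then $(S,\pi)=(J_1,\{2,3,7\})$ by
\cite[Theorem~4.1]{RV}, and we take the character of degree $209$. If $S$ is
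of Lie type in characteristic $\ell\notin\pi$, we take $\St$. Both characters
are rational of odd degree, so they lie in $B_2(S)$ by Fong's lemma
\cite[Theorem~2.30]{Nav}. If $\ell\in\pi$, we apply Lemma~\ref{lem:Borel} and
Proposition~\ref{prop:defining} to an odd prime in $\pi\setminus\{\ell\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:simple}(c), we only need to check that (i) and (ii) are
true exceptions. In case (ii), the two principal blocks share only the trivial
character \cite{BZ}.

In case (i), let $p_1,p_2$ be distinct primes in $\pi\setminus\{\ell\}$. Both
divide $|T|$ by Lemma~\ref{lem:Borel}, which forces $q>3$. By \cite{BM}, a
character of $B_{p_i}(G)$ lies in the Lusztig series of a $p_i$-element. So a
character in both blocks is unipotent. For $q>3$, every nontrivial unipotent
character has degree divisible by $\ell$ \cite[Theorem~6.8]{Ma}.
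\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Recall that a Hall $\pi$-subgroup of $G$ meets each normal subgroup in a Hall
$\pi$-subgroup, and maps onto a Hall $\pi$-subgroup of each quotient. We pass
from a normal subgroup to the whole group by the argument of \cite[\S1]{GMV},
in the following form.

\begin{lemma}\label{lem:up}
Let $p,r\in\pi$, and let $N\nor G$ have $p'$-index. Let $P$ be a Sylow
$p$-subgroup of $N$, and set $E:=N\bC_G(P)$. Then $E\nor G$ and
$\Irr(G/E)\subseteq\Irr(B_p(G))$.

Assume further that $G/E$ is a $\pi'$-group, and that there is
$1_N\ne\psi\in\Irr_{\pi'}(B_p(N))$ with $\QQ(\psi)\subseteq\QQ(\zeta_r)$. Then
there is $1_G\ne\chi\in\Irr_{\pi'}(B_p(G))$ with
$\QQ(\chi)\subseteq\QQ(\zeta_r)$.
\end{lemma}

\begin{proof}
The Frattini argument shows that $E\nor G$. By \cite[Lemma~1.3]{GMV}, every
irreducible character of $G$ lying over a character of $B_p(E)$ belongs to
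$B_p(G)$. This proves the first part.

If $|G/E|$ is even, then $G/E$ has a nontrivial rational irreducible character
by \cite{NT08}, and its inflation to $G$ is as required. So suppose that
$|G/E|$ is odd. By the theorem of Alperin and Dade \cite{Alp,Dade}, $\psi$ has
a unique extension $\theta$ in $B_p(E)$. Uniqueness gives
$\QQ(\theta)=\QQ(\psi)$.

Choose a subnormal series from $E$ to $G$ with factors of prime order. These
primes are odd and lie outside $\pi$. By \cite[Lemma~2.2]{GHSV}, at each step
an irreducible character with values in $\QQ(\zeta_r)$ lies under another such
character. We thus reach $\chi\in\Irr(G)$ over $\theta$ with
$\QQ(\chi)\subseteq\QQ(\zeta_r)$. It is nontrivial and belongs to $B_p(G)$.
It has $\pi'$-degree, since $\chi(1)/\theta(1)$ divides $|G:E|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $N:=\bO^{\pi'}(G)$, which is nontrivial, and let $S$ be a simple quotient
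of $N$. Then $\pi_0:=\pi\cap\pi(S)$ is nonempty, and $S$ has a solvable Hall
$\pi_0$-subgroup. If $S$ has prime order $p$, let $\psi$ be a nontrivial
linear character of $S$. Otherwise let $p$ and $\psi$ be given by
Theorem~\ref{thm:simple}(a) for the pair $(S,\pi_0)$. In both cases $\psi$
inflates to a nontrivial character in $\Irr_{\pi'}(B_p(N))$ with values in
$\QQ(\zeta_p)$. Since $G/N$ is a $\pi'$-group, Lemma~\ref{lem:up} with $r=p$
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N:=\bO^{p'}(G)$, and define $E$ as in Lemma~\ref{lem:up}. If some prime
of $\pi$ divides $|G/E|$, then Theorem~\ref{thm:A} applies to $G/E$. The
resulting character lies in $B_p(G)$ by the first part of that lemma.

So we may assume that $G/E$ is a $\pi'$-group. Every simple quotient of $N$
has order divisible by $p$. Using a linear character if such a quotient is
abelian, and Theorem~\ref{thm:simple}(b) if it is not, we obtain a nontrivial
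$\psi\in\Irr_{\pi'}(B_p(N))$ with values in $\QQ(\zeta_r)$ for some $r\in\pi$.
Now apply the second part of Lemma~\ref{lem:up}.
\end{proof}

We end by noting two limits of Theorem~\ref{thm:B}. First, one cannot insist
that $r=p$: the nontrivial characters of $\{3,7\}'$-degree of the Frobenius
group of order $21$ have field of values $\QQ(\zeta_3)$. Second, the theorem
does not extend to solvable Hall subgroups of even order. The group $J_1$ has
a solvable Hall $\{2,3,7\}$-subgroup, but the characters in its principal
$3$-block have degrees $1$, $76$ and $77$.

\end{document}
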